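\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\coker}{coker}

\numberwithin{equation}{section}

\title{Knots with a common surgery can have arbitrarily large volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dehn surgery on a hyperbolic knot lowers volume, and one may ask whether the surgered manifold bounds the volume of the knot.  It does when the slope has a large denominator.  We prove that it does not when the slope is a nonzero integer.  For each $n \neq 0$, there are closed hyperbolic three-manifolds that arise as $n$-surgery on hyperbolic knots in $S^3$ of arbitrarily large volume, and these knots even have diffeomorphic traces.  In particular, the knots sharing a surgery need not come from Dehn filling finitely many link complements.
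\end{abstract}

\maketitle

\section{Introduction}

Lickorish found two different knots with a common surgery~\cite{Li}, and Brakes found arbitrarily large finite collections~\cite{Br}.  Problem 3.6(D) of~\cite{Ki} asks for an infinite collection.  Osoinach produced one for the slope $0$, and Abe, Jong, Luecke, and Osoinach treated every integer slope:

\begin{theorem}[\cite{Os,AJLO}]
For every integer $n$, there are infinitely many knots in $S^3$ whose $n$-surgeries are homeomorphic.
\end{theorem}

Having found infinitely many such knots, one would like to know whether they admit a finite description.  Osoinach's examples do, as do those of Teragaito~\cite{Te}:  Their complements are Dehn fillings of a single link complement, so their volumes are bounded.  By the work of J{\o}rgensen and Thurston~\cite{Th}, a collection of hyperbolic knot complements comes from filling finitely many cusped hyperbolic manifolds exactly when the volumes are bounded.  The finiteness problem therefore takes the following form.

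\begin{question}\label{q:main}
Fix a closed three-manifold $Y$ and a slope $r$.  Is there an upper bound on the volume of a hyperbolic knot in $S^3$ whose $r$-surgery is $Y$?
\end{question}

Futer, Kalfagianni, and Purcell showed that a long Dehn filling retains a definite fraction of the volume, which gives an affirmative answer when the denominator of $r$ is large~\cite{FKP}.  For integer slopes, there is evidence in the other direction.  Baker found Berge knots of arbitrarily large volume~\cite{Ba}, although the resulting lens space changes with the knot.  Baker, Gordon, and Luecke showed that the surgery duals of Teragaito's knots have unbounded bridge number in a fixed manifold~\cite{BGL}, although the volumes stay bounded.  To our knowledge, Question~\ref{q:main} has remained open for integer slopes.  We answer it for all of them except zero.

\begin{theorem}\label{thm:main1}
For every integer $n \neq 0$, there are infinitely many closed hyperbolic three-manifolds $Y$ with the following property:  There are hyperbolic knots in $S^3$ of arbitrarily large volume whose $n$-surgeries are all orientation-preservingly homeomorphic to $Y$.
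\end{theorem}

One might hope to recover a bound by remembering a four-manifold.  The \emph{$n$-trace} $X_n(K)$ is the result of attaching an $n$-framed 2-handle to $B^4$ along $K$, and its boundary is the $n$-surgery on $K$.  Infinite families of knots with a common trace were constructed in~\cite{AJOT,AJLO}, and knots with a common trace need not be concordant~\cite{MP,KM}.  It turns out that the trace does not bound the volume either.

\begin{theorem}\label{thm:main2}
For every integer $n \neq 0$, there are infinitely many smooth four-manifolds $X$, with pairwise distinct hyperbolic boundaries, having the following property:  There are hyperbolic knots in $S^3$ of arbitrarily large volume whose $n$-traces are all orientation-preservingly diffeomorphic to $X$.
\end{theorem}

Passing to boundaries gives Theorem~\ref{thm:main1}.  To prove Theorem~\ref{thm:main2}, we begin with a torus bundle $M$ with Anosov monodromy $\psi$, and we obtain $Y$ by surgery on a knot $J \subset M$ that meets a fiber once.  If a curve $x$ on that fiber meets $\psi(x)$ once, then surgery on $x$ turns $Y$ into $S^3$.  The same holds for every $\psi^i(x)$.  These curves are isotopic in $M$, which forces the dual knots in $S^3$ to have the same trace.  The isotopy crosses $J$, however, and for a suitable $J$ the complements of the curves in $Y$ have unbounded volume.

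The idea of producing large volume from a complicated curve on a punctured torus is the one behind Baker's examples~\cite{Ba}.  Our knots are band sums of the Hopf link, like those obtained by the iterated operation of~\cite{AJLO}, and we expect that they are instances of that construction (see Remark~\ref{rem:ajlo}).  What we add is the description by a torus bundle and the volume estimate that it makes possible.

Our method does not reach the slope $0$, for which the monodromy would have trace two.  We leave that case open.

\begin{question}
Are there hyperbolic knots of arbitrarily large volume with a common $0$-surgery?
\end{question}

\section*{Outline}  Section~\ref{sec:prelim} collects the facts about surgery and hyperbolic volume that we need.  Section~\ref{sec:proof} contains the construction and the proof of Theorem~\ref{thm:main2}.  In Section~\ref{sec:bands}, we describe the knots directly in $S^3$.

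\section{Preliminaries}\label{sec:prelim}

All manifolds are smooth and oriented, and hyperbolic manifolds are complete and of finite volume.  A \emph{framing} of a knot is a slope meeting the meridian once.  After surgery on a framed knot, the core of the new solid torus is the \emph{dual knot}.  It is framed by the old meridian, and surgery on it restores the original manifold.  A curve lying in a surface is given the framing induced by that surface.

We start with two standard facts.  The first is the ``Surgery Principle'' of Gompf, Scharlemann, and Thompson~\cite{GST}.

\begin{lemma}\label{lem:principle}
Let $c$ be a simple closed curve in a closed orientable surface $F$ in a three-manifold $M$.  The result of surgery on $c$ is obtained by cutting $M$ along $F$, attaching a three-dimensional 2-handle along each of the two copies of $c$, and gluing together the two compressed copies of $F$.
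\end{lemma}

\begin{proof}
The surface $F$ meets the boundary of a neighborhood of $c$ in two framing curves.  These bound meridian disks of the new solid torus, which cut it into the two 2-handles.
\end{proof}

\begin{lemma}\label{lem:bulb}
Let $J \subset S^1 \times S^2$ be a framed knot that meets an embedded sphere transversely in one point.  Then surgery on $J$ yields $S^3$, and the dual knot is a $0$-framed unknot.
\end{lemma}

\begin{proof}
A regular neighborhood of the union of $J$ and the sphere is a punctured $S^1 \times S^2$.  Its complement is a ball, since $S^1 \times S^2$ is prime.  Thus the exterior of $J$ is a solid torus, in which the meridian of $J$ bounds a disk.  Filling along a slope that meets this meridian once gives a genus one splitting of $S^3$.  The dual knot is the core of one side, and its framing curve bounds a disk in the other.
\end{proof}

Next, we turn to hyperbolic geometry.  Recall from~\cite[Theorems 5.8.2 and 6.5.6]{Th} that a hyperbolic Dehn filling of a cusped hyperbolic manifold $N$ has volume strictly less than $\vol(N)$, and that the volumes tend to $\vol(N)$ as all of the filling slopes tend to infinity.  We also need a uniform lower bound, which we state with the geometrization theorem taken into account.

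\begin{theorem}[{\cite[Theorem 1.1]{FKP}}]\label{thm:fkp}
Let $N$ be a hyperbolic three-manifold.  Choose disjoint horoball neighborhoods of some of its cusps, and a slope on the boundary of each.  If all of these slopes have length at least $\ell > 2\pi$, then the filled manifold is hyperbolic, with volume at least $(1 - (2\pi/\ell)^2)^{3/2} \vol(N)$.
\end{theorem}

\begin{lemma}\label{lem:uniform}
There is a universal constant $D$ with the following property.  Let $N$ be a hyperbolic three-manifold, and for $j = 1,2,3$, let $(\alpha_j,\beta_j)$ be bases for the first homology of three distinct cusps.  Then for all but at most $D$ integers $m$, filling these cusps along the slopes $\alpha_j + m\beta_j$ yields a hyperbolic manifold of volume at least $\frac12 \vol(N)$.
\end{lemma}

\begin{proof}
Let $\epsilon$ be a Margulis constant for hyperbolic three-manifolds.  The noncompact components of the $\epsilon$-thin part of $N$ are disjoint horoball neighborhoods of the cusps, and every essential curve on their flat boundary tori has length at least $\epsilon$.  If $\alpha_j + m\beta_j$ and $\alpha_j + m'\beta_j$ both have length less than $4\pi$, then the triangle inequality gives $|m - m'|\,\epsilon < 8\pi$.  Hence all three slopes have length at least $4\pi$, with the exception of at most $D = 3(8\pi/\epsilon + 1)$ values of $m$.  Since $(3/4)^{3/2} > 1/2$, the lemma follows from Theorem~\ref{thm:fkp}.
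\end{proof}

We will assemble hyperbolic manifolds from pieces bounded by thrice-punctured spheres, a technique going back to Adams~\cite{Ad}.  Let $B$ be a compact irreducible three-manifold whose boundary is a genus two surface.  Let $P \subset \partial B$ be a union of three disjoint annuli, one of them separating, whose complement consists of two pairs of pants.  We call $B \setminus P$ a \emph{block} if $(B,P)$ is a pared manifold, which here means that
\begin{enumerate}
\item each annulus of $P$ is $\pi_1$-injective in $B$,
\item every abelian subgroup of $\pi_1(B)$ is cyclic, and
\item every $\pi_1$-injective map $(S^1 \times I, S^1 \times \partial I) \to (B,P)$ is homotopic, as a map of pairs, into $P$.
\end{enumerate}

\begin{lemma}\label{lem:glue}
Every block has a hyperbolic structure with totally geodesic boundary.  If $N$ is obtained from finitely many blocks by identifying all of their boundary components in pairs, then $N$ is hyperbolic, and $\vol(N)$ is the sum of the volumes of the blocks.
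\end{lemma}

\begin{proof}
Thurston's uniformization theorem for pared manifolds~\cite{Mo} gives a geometrically finite structure on the interior of $B$ whose cusps correspond to $P$.  It is not Fuchsian, since $(B,P)$ is not the product of a pair of pants with an interval: One of the annuli separates $\partial B$.  Thus the convex core has finite volume and is homeomorphic to $B \setminus P$.  Its boundary components are thrice-punctured spheres, so they are totally geodesic.

Any homeomorphism between hyperbolic thrice-punctured spheres is isotopic to an isometry, so the blocks can be glued isometrically.  Truncate each rank one cusp along the horospherical annulus whose core has a fixed small length.  These annuli meet the boundary orthogonally in horocycles of that length, so they fit together into horospherical tori in $N$.  The metric on $N$ is therefore complete.
\end{proof}

Two kinds of blocks will appear.  Let $T = \R^2/\Z^2$, and let $o \in T$ be the origin.  Suppose that $u$ and $v$ are essential simple closed curves in $T$ that miss $o$, and that $b \subset T \times [0,1]$ is a properly embedded arc from $(o,0)$ to $(o,1)$.  Define
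\[ B(u,v;b) = (T \times [0,1]) \setminus \big( b \cup (u \times \{0\}) \cup (v \times \{1\}) \big). \]
This has the form $B \setminus P$, where $B$ is the exterior of $b$ and the cores of $P$ are $u \times \{0\}$, $v \times \{1\}$, and a meridian of $b$.  When $b = \{o\} \times [0,1]$, we simply write $B(u,v)$.

\begin{lemma}\label{lem:blocks}
If $u$ and $v$ have different slopes, then $B(u,v)$ is a block.  There is also an arc $b$ such that $B(u,u;b)$ is a block.
\end{lemma}

\begin{proof}
In the first case, $B$ is the product of a one-holed torus with an interval, so it is aspherical with free fundamental group.  The cores of $P$ project to pairwise non-isotopic, homotopically nontrivial simple closed curves in the one-holed torus.  Hence they generate pairwise non-conjugate maximal cyclic subgroups.  In a free group, maximal cyclic subgroups are malnormal and distinct ones intersect trivially.  Conditions (1)--(3) follow.

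For the second case, Myers proved that a properly embedded arc in a compact connected orientable three-manifold without spherical boundary components is homotopic, relative to its endpoints, to an arc whose exterior is irreducible, boundary-irreducible, atoroidal, and anannular~\cite[Theorem 1.1]{My}.  Let $b$ be such an arc, with exterior $B$.  Condition (1) holds by boundary-irreducibility, and (2) holds by the torus theorem.  By the annulus theorem, a map as in (3) can be homotoped into $\partial B$ relative to its boundary.  The argument of the first case, applied in the surface group $\pi_1(\partial B)$, then moves it into $P$.
\end{proof}

Finally, the source of large volume is the following estimate of Gu\'eritaud and Futer.  Let $v_3$ denote the volume of a regular ideal tetrahedron, and set
\[ R = \begin{pmatrix} 1 & 1 \\ 0 & 1 \end{pmatrix}, \qquad L = \begin{pmatrix} 1 & 0 \\ 1 & 1 \end{pmatrix}. \]

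\begin{theorem}[{\cite[Appendix B]{Gu}}]\label{thm:gf}
The once-punctured torus bundle with monodromy $R^{p_1}L^{q_1} \cdots R^{p_s}L^{q_s}$, where $s \geq 1$ and all exponents are positive, is hyperbolic with volume at least $2s\,v_3$.
\end{theorem}

\begin{remark}\label{rem:sign}
The bundles with monodromies $\Phi$ and $-\Phi$ have a common double cover, so the same conclusion holds for the negative of such a word.
\end{remark}

\section{Proof of the Main Theorem}\label{sec:proof}

We first build knots with a common trace in Proposition~\ref{prop:trace}, and then we estimate volumes in Proposition~\ref{prop:volume}.  Theorem~\ref{thm:main2} follows by combining the two.

Fix an integer $n \geq 1$, and consider the linear diffeomorphism of $T$ given by
\[ \psi = RL^n = \begin{pmatrix} n+1 & 1 \\ n & 1 \end{pmatrix}. \]
Let $x_0 \subset T$ be a straight closed curve in the direction $(0,1)$ that misses $o$, and let $x_i = \psi^i(x_0)$.  Every $x_i$ misses $o$.  The curve $x_1$ has direction $(1,1)$, so $x_i$ and $x_{i+1}$ meet exactly once.  Since $\psi$ has trace $n+2 > 2$, the slopes of the $x_i$ are pairwise distinct.  Form the torus bundle
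\[ M = \big( T \times [-1,3] \big) \big/ \big( (p,3) \sim (\psi(p),-1) \big), \]
let $T_0 = T \times \{0\}$, and let $c_i = x_i \times \{0\}$, framed by $T_0$.

\begin{proposition}\label{prop:trace}
Let $J \subset M$ be a framed knot that meets $T_0$ transversely in the single point $(o,0)$, and let $Y$ be the result of surgery on $J$.  Then surgery on $c_i \subset Y$ yields $S^3$ for every $i$.  Moreover, there is a sign $\varepsilon = \pm 1$ such that the dual knots $K_i \subset S^3$ all have framing $\varepsilon n$, and the traces $X_{\varepsilon n}(K_i)$ are all orientation-preservingly diffeomorphic, with boundary $Y$.
\end{proposition}

\begin{proof}
Cutting $M$ along $T_0$ gives a product $T \times [0,4]$, in which the two copies of $c_i$ are $x_i \times \{0\}$ and $x_{i-1} \times \{4\}$.  Since $x_i$ and $x_{i-1}$ meet once, attaching 2-handles along these curves produces a twice-punctured $S^3$.  By Lemma~\ref{lem:principle}, surgery on $c_i \subset M$ yields $S^1 \times S^2$, and $T_0$ compresses to a sphere that meets $J$ once.  By Lemma~\ref{lem:bulb}, a further surgery on $J$ yields $S^3$.  Performing the two surgeries in the opposite order proves the first claim.

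Let $W_i$ be the four-manifold obtained from $Y \times [0,1]$ by attaching a 2-handle $h(c_i)$ along $c_i \times \{1\}$ and capping the resulting $S^3$ with $B^4$.  Turning this upside down shows that $-W_i$ is the trace of the framed knot $K_i$, and its boundary is $Y$.

Now let $J^* \subset Y$ be the framed knot dual to $J$.  By Lemma~\ref{lem:bulb}, it becomes a $0$-framed unknot after surgery on $c_i$.  We may therefore decompose the capping ball into a 2-handle along $J^*$, a cancelling 3-handle, and a 4-handle.  Attaching the two 2-handles in the other order, we obtain
\[ W_i \cong \big( (Y \times [0,1]) \cup h(J^*) \big) \cup h(c_i) \cup (S^1 \times B^3). \]
The first term is a cobordism from $Y$ to $M$ that does not depend on $i$.  In $M$, pushing $c_i$ once around the bundle through the fibers is an isotopy of framed knots from $c_i$ to $c_{i+1}$.  Thus the union of the first two terms is independent of $i$.  Every diffeomorphism of $S^1 \times S^2$ extends over $S^1 \times B^3$~\cite{LP}, so the $W_i$ are all orientation-preservingly diffeomorphic.

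In particular, the framing of $K_i$, which is recorded by the intersection form, does not depend on $i$.  To determine it up to sign, we compute $H_1(Y)$.  The meridian of $J$ bounds the punctured fiber, so
\[ H_1(M \setminus J) \cong H_1(M) \cong \Z \oplus \coker(\psi - I). \]
The surgery kills the class of $J$, which projects to a generator of the first summand.  Hence $H_1(Y) \cong \coker(\psi - I)$, a group of order $|\det(\psi - I)| = n$.
\end{proof}

If $J$ is transverse to every fiber, the knots $K_i$ may all coincide.  We will instead choose $J$ so that the complement of $K_i$ is a long Dehn filling of a manifold containing the block $B(x_0,x_i)$.

\begin{proposition}\label{prop:volume}
For $i \geq 2$, the block $B(x_0,x_i)$ has volume at least $(2i-1)v_3$.
\end{proposition}

\begin{proof}
The double of $B(x_0,x_i)$ is the complement, in $(T \setminus \{o\}) \times S^1$, of copies of $x_0$ and $x_i$ lying in two different fibers.  Filling one of these curves along the slope $\pm 1/2$, relative to the surface framing, composes the monodromy with the square of a Dehn twist about that curve, of either handedness.  The Dehn twists about $x_0$ act by $L^{\pm 1}$.  Since $L$ fixes the vector $(0,1)$, the matrix
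\[ g = (RL^n)^{i-1}R \]
takes the direction of $x_0$ to that of $x_i$, so the twists about $x_i$ act by $gL^{\pm 1}g^{-1}$.  Thus one Dehn filling of the double is the once-punctured torus bundle with monodromy $\Phi = gL^2g^{-1}L^2$.

We rewrite $\Phi$ as a positive word, up to sign.  The transpose of $g$ is $g^t = LVL$, where $V = R^n(LR^n)^{i-2}$.  Let
\[ A = L^{-1}RL^{-1} = \begin{pmatrix} 0 & 1 \\ -1 & 0 \end{pmatrix}. \]
As $g$ has determinant one, we have $g^{-1} = -Ag^tA = -L^{-1}(RVR)L^{-1}$.  Therefore
\[ \Phi = -(RL^n)^{i-1} \cdot RL \cdot (RVR)L. \]
The word on the right begins with $R$, ends with $L$, and contains $(i-1) + 1 + (i-1) = 2i-1$ maximal powers of $R$.  By Theorem~\ref{thm:gf} and Remark~\ref{rem:sign}, the bundle has volume at least $2(2i-1)v_3$.  Dehn filling decreases volume, so the same bound holds for the double, and the block has half of the volume of the double.
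\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Using Lemma~\ref{lem:blocks}, choose an arc $b \subset T \times [1,3]$ from $(o,1)$ to $(o,3)$ such that, after rescaling the interval, $C = B(x_0,x_0;b)$ is a block.  Consider the following disjoint knots in $M$:
\[ J = \big(\{o\} \times [-1,1]\big) \cup b, \qquad a = x_0 \times \{1\}, \qquad a' = x_0 \times \{3\} = x_1 \times \{-1\}. \]
Let $N = M \setminus (J \cup a \cup a')$, and for $i \geq 2$, let $N_i = N \setminus c_i$.  The fibers at heights $-1$ and $1$ cut $N$ into $B(x_1,x_0)$ and $C$.  The fibers at heights $-1$, $0$, and $1$ cut $N_i$ into $B(x_1,x_i)$, $B(x_i,x_0)$, and $C$.  All of these are blocks by Lemma~\ref{lem:blocks}.  Lemma~\ref{lem:glue} shows that $N$ and $N_i$ are hyperbolic, and since $B(x_i,x_0)$ is a reflected copy of $B(x_0,x_i)$, Proposition~\ref{prop:volume} gives
\begin{equation}\label{eq:parent}
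\vol(N_i) \geq (2i-1)v_3.
\end{equation}

Choose oriented meridian-longitude pairs $(\mu,\lambda)$ for the three knots, using the surface framings for $a$ and $a'$ and any longitude for $J$.  For $m \in \Z$, let $Y_m$ be the closed manifold obtained by filling $N$ along
\begin{equation}\label{eq:slopes}
\mu_a + m\lambda_a, \qquad \mu_{a'} - m\lambda_{a'}, \qquad \lambda_J + m\mu_J.
\end{equation}
We claim that Proposition~\ref{prop:trace} applies to $Y_m$.  The first two fillings have the effect of cutting $M$ along the fibers at heights $1$ and $3$ and regluing by $\tau^m$ and $\tau^{-m}$, respectively, where $\tau$ is a Dehn twist about $x_0$ supported away from $o$.  The map that is $\tau^{-m} \times \mathrm{id}$ on $T \times [1,3]$ and the identity on $T \times [-1,1]$ identifies the result with $M$.  This identification fixes a neighborhood of $T_0$, and it carries $J$ to a knot $J_m$ that still meets $T_0$ only at $(o,0)$.  The third slope in~\eqref{eq:slopes} meets the meridian once, so it is a framing of $J_m$.  This proves the claim.

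For each $m$, we thus obtain knots $K_{m,i} \subset S^3$ with a common framing $\pm n$ and a common trace $X_m$, whose boundary is $Y_m$.  Since $K_{m,i}$ is dual to $c_i$, its complement is $Y_m \setminus c_i$, which is the filling of $N_i$ along the slopes~\eqref{eq:slopes}.  By Lemma~\ref{lem:uniform} and~\eqref{eq:parent}, there is a set $E_i \subset \Z$ with at most $D$ elements such that, for $m \notin E_i$, the knot $K_{m,i}$ is hyperbolic and
\begin{equation}\label{eq:final}
\vol(S^3 \setminus K_{m,i}) \geq \left(i - \tfrac12\right) v_3.
\end{equation}

Let $E$ be the set of integers that lie in $E_i$ for all sufficiently large $i$.  Any finite subset of $E$ is contained in a single $E_i$, so $E$ has at most $D$ elements.  If $m \notin E$, then $m \notin E_i$ for infinitely many $i$.  By~\eqref{eq:final}, the manifold $X_m$ is then the trace of hyperbolic knots of arbitrarily large volume.

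Finally, $Y_m$ is hyperbolic for all large $m$, and its volume tends to $\vol(N)$ while remaining strictly smaller.  Hence there are infinitely many $m \notin E$ for which the $Y_m$ are hyperbolic with pairwise distinct volumes.  For each such $m$, mirroring all of the knots $K_{m,i}$ changes the sign of the framing and reverses the orientation of the trace, without affecting any volume.  This gives the theorem for both $n$ and $-n$.
\end{proof}

\section{Another perspective on the knots $K_i$}\label{sec:bands}

The knots of Proposition~\ref{prop:trace} were defined as surgery duals, but they have a simple description in $S^3$, which relates them to earlier constructions.  Fill the two boundary components of $T \times [0,4]$ with solid tori whose meridians are $x_0 \times \{0\}$ and $x_{-1} \times \{4\}$.  The result is $S^3$, and the cores of the solid tori form a Hopf link $H$.  Cutting $M$ along $T_0$ turns $J$ into an arc $\beta \subset T \times [0,4]$, which we regard as an arc joining the two components of $H$.

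\begin{proposition}\label{prop:band}
The knot $K_i$ is a band sum of the two components of $H$, along a band whose core is $\beta_i = (\psi^{-i} \times \mathrm{id})(\beta)$.  In particular, $K_i$ has slice genus at most one.
\end{proposition}

\begin{proof}
The diffeomorphism $\psi^{-i} \times \mathrm{id}$ carries the two copies of $c_i$ to the two meridians above, and it carries $\beta$ to $\beta_i$.  By Lemma~\ref{lem:principle}, the result of surgery on $c_i \subset M$ is then obtained from $S^3$ by deleting a ball from each of the two solid tori and identifying the boundary spheres.  Each ball meets $H$ in a trivial arc, and the rest of $H$ closes up to the knot dual to $c_i$.  The arc $\beta_i$ closes up to $J$.

View the two balls as the feet of a 1-handle.  The dual knot passes over this handle twice, and $J$ passes over it once.  Sliding both strands of the dual knot over $J$ and cancelling $J$ with the 1-handle replaces those strands by the two edges of a band that follows $\beta_i$.  This proves the first statement.  With either relative orientation, the Hopf link bounds an annulus.  Pushing that annulus into $B^4$ and adding the band gives a genus one surface bounded by $K_i$.
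\end{proof}

In other words, the family arises by fixing the Hopf link and applying the powers of an Anosov map of its exterior to the band.  The volume grows because the band becomes complicated relative to the two meridians, even though the complement of the link together with the band never changes.

\begin{remark}\label{rem:ajlo}
Band sums of the Hopf link are the knots to which the annulus twists of~\cite{Os,AJOT} and the iterated operation of~\cite{AJLO} are usually applied.  The latter operation is an annulus twist followed by $n$ full twists about an unknot.  On the exterior of the Hopf link, these correspond to Dehn twists about two slopes that meet once, just as $\psi = RL^n$ does.  We therefore expect that, up to conventions, the passage between $K_i$ and $K_{i+1}$ is the operation of~\cite{AJLO}, where the resulting knots are distinguished by their Alexander polynomials.  We have not checked this identification in detail, and none of our proofs use it.
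\end{remark}

\begin{thebibliography}{AJOT13}

\bibitem[AJLO15]{AJLO}
T. Abe, I. D. Jong, J. Luecke, and J. Osoinach, \emph{Infinitely many knots admitting the same integer surgery and a four-dimensional extension}, Int. Math. Res. Not. IMRN (2015), no.~22, 11667--11693.

\bibitem[AJOT13]{AJOT}
T. Abe, I. D. Jong, Y. Omae, and M. Takeuchi, \emph{Annulus twist and diffeomorphic 4-manifolds}, Math. Proc. Cambridge Philos. Soc. \textbf{155} (2013), 219--235.

\bibitem[Ada85]{Ad}
C. C. Adams, \emph{Thrice-punctured spheres in hyperbolic 3-manifolds}, Trans. Amer. Math. Soc. \textbf{287} (1985), 645--656.

\bibitem[Bak08]{Ba}
K. L. Baker, \emph{Surgery descriptions and volumes of Berge knots I: Large volume Berge knots}, J. Knot Theory Ramifications \textbf{17} (2008), 1077--1097.

\bibitem[BGL16]{BGL}
K. L. Baker, C. McA. Gordon, and J. Luecke, \emph{Bridge number and integral Dehn surgery}, Algebr. Geom. Topol. \textbf{16} (2016), 1--40.

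\bibitem[Bra80]{Br}
W. R. Brakes, \emph{Manifolds with multiple knot-surgery descriptions}, Math. Proc. Cambridge Philos. Soc. \textbf{87} (1980), 443--448.

\bibitem[FKP08]{FKP}
D. Futer, E. Kalfagianni, and J. S. Purcell, \emph{Dehn filling, volume, and the Jones polynomial}, J. Differential Geom. \textbf{78} (2008), 429--464.

\bibitem[GST10]{GST}
R. E. Gompf, M. Scharlemann, and A. Thompson, \emph{Fibered knots and potential counterexamples to the Property 2R and Slice-Ribbon Conjectures}, Geom. Topol. \textbf{14} (2010), 2305--2347.

\bibitem[Gu\'e06]{Gu}
F. Gu\'eritaud, \emph{On canonical triangulations of once-punctured torus bundles and two-bridge link complements}, with an appendix by D. Futer, Geom. Topol. \textbf{10} (2006), 1239--1284.

\bibitem[KM26]{KM}
M. Kegel and K. Motegi, \emph{Non-concordant knots with the same trace}, arXiv:2611.15340.

\bibitem[Kir97]{Ki}
R. Kirby (ed.), \emph{Problems in low-dimensional topology}, in Geometric topology (Athens, GA, 1993), AMS/IP Stud. Adv. Math. 2.2, Amer. Math. Soc., 1997, 35--473.

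\bibitem[LP72]{LP}
F. Laudenbach and V. Po\'enaru, \emph{A note on 4-dimensional handlebodies}, Bull. Soc. Math. France \textbf{100} (1972), 337--344.

\bibitem[Lic76]{Li}
W. B. R. Lickorish, \emph{Surgery on knots}, Proc. Amer. Math. Soc. \textbf{60} (1976), 296--298.

\bibitem[MP18]{MP}
A. N. Miller and L. Piccirillo, \emph{Knot traces and concordance}, J. Topol. \textbf{11} (2018), 201--220.

\bibitem[Mor84]{Mo}
J. W. Morgan, \emph{On Thurston's uniformization theorem for three-dimensional manifolds}, in The Smith conjecture, Pure Appl. Math. 112, Academic Press, 1984, 37--125.

\bibitem[Mye93]{My}
R. Myers, \emph{Excellent 1-manifolds in compact 3-manifolds}, Topology Appl. \textbf{49} (1993), 115--127.

\bibitem[Oso06]{Os}
J. K. Osoinach, Jr., \emph{Manifolds obtained by surgery on an infinite number of knots in $S^3$}, Topology \textbf{45} (2006), 725--733.

\bibitem[Ter07]{Te}
M. Teragaito, \emph{A Seifert fibered manifold with infinitely many knot-surgery descriptions}, Int. Math. Res. Not. IMRN (2007), no.~9, Art. ID rnm028.

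\bibitem[Thu79]{Th}
W. P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\end{thebibliography}

\end{document}
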